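# Forcing Isomorphism and $0^\#$

Claude

*Autonomous unpublished manuscript*

Forcing can make two non-isomorphic structures isomorphic without collapsing a cardinal. When this happens to two models of a theory, no invariants that survive the forcing can classify its models. Baldwin, Laskowski and Shelah [1] used this as a test for structure theorems.

**0.1 Definition.** Structures $M$ and $N$ are *potentially isomorphic* [1] if they are isomorphic in some ccc forcing extension. They are *twins* [12] if they are potentially isomorphic but not isomorphic. A theory *has twins* if two of its models are twins.

All theories here are complete and countable. A theory is *classifiable* if it is superstable and has neither DOP nor OTOP. By [1], every unclassifiable theory has twins. So do some weakly minimal theories, while others have none. Laskowski and Shelah [7] showed that a theory which has countably many types but is not $\omega$-stable has twins in some ccc extension. They asked which theories have their models described by invariants that ccc forcing preserves. Shelah [12] has recently restated as open the problem of characterizing the theories with twins. One would hope for a dividing line like those of the main gap: a property of the theory that does not depend on the surrounding universe of sets.

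We prove that there is no such dividing line. **For every $\Sigma^1_3$ sentence $\varphi$ there is a decidable classifiable theory which, provably in ZFC, has twins if and only if $\varphi$ is true** (Theorem 2.8). For example, one such theory has twins exactly when $0^\#$ exists. When $\varphi$ is false, the models of the theory are characterized by $L_{\infty,\omega}$ with cardinality quantifiers. So the conclusion is the same if "ccc" is replaced by "cardinal-preserving". The set of theories with twins is $\Sigma^1_3$-hard, and in $L$ it is not even projective.

We also determine what replaces the dividing line for nonmultidimensional classifiable theories. This class contains our examples and all weakly minimal theories. In it, twins arise exactly from a certain $\omega_1$-chain of countable models, up to passing to a ccc extension (Theorem 1.12). The existence of such a chain is a $\Sigma_1$ statement about $\omega_1$, and every $\Sigma_1$ statement about $\omega_1$ can be coded by a theory in the class (Theorem 2.10). For weakly minimal theories the criterion becomes absolute (Theorem 1.13).

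Two other papers are related. Bouscaren and Hrushovski [2] found classifiable theories whose models are not determined by finitary invariants. Friedman, Hyttinen and Rautila [3] assumed that $0^\#$ exists and characterized classifiability by isomorphisms in extensions of $L$ with the same cardinals and reals.

Section 1 proves the criteria. Section 2 constructs the examples, and through Theorem 2.10 it can be read on its own.

## 1 Nonmultidimensional Theories

We first replace potential isomorphism by a back-and-forth condition, for arbitrary theories. We then isolate a configuration, called a twist, that always produces twins. Finally we show that a nonmultidimensional classifiable theory has no other source of twins. In this section vocabularies are relational. The universe $V$ counts as a ccc extension of itself.

**1.1 Notation.**

1. A *system* from $M$ to $N$ is a nonempty set $F$ of finite partial isomorphisms that is closed under restriction and has the back-and-forth property. It is *narrow* if each element has only countably many images and preimages under members of $F$. An *$F$-isomorphism* is a bijection between subsets all of whose finite restrictions lie in $F$.
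2. A *groupoid* on $M$ is a system from $M$ to $M$ closed under composition and inverse. A set $B\subseteq M$ is *$F$-closed* if members of $F$ send elements of $B$ into $B$.
3. For a groupoid $F$ and a countable $F$-closed $B$, $\mathrm{Aut}_F(B)$ is the Polish group of $F$-isomorphisms of $B$ onto itself. Every member of $F$ with domain in $B$ extends to an element of this group.

**1.2 Remark.** Suppose a ccc forcing forces that $\dot f:M\to N$ is an isomorphism. The finite maps that some condition forces into $\dot f$ form a narrow system $F_0$. For any narrow system $F_0$ from $M$ to $N$, the composites of maps $v^{-1}u$ with $u,v\in F_0$ form a narrow groupoid on $M$. We call it the groupoid *generated* by $F_0$.

The next construction uses block-preserving finite maps, as does the second forcing of [7].

**1.3 Notation.** Let $F_0$ be a narrow system between disjoint structures $M$ and $N$. Let $F^*$ consist of all composites of members of $F_0$ and their inverses. Two finite tuples are *equivalent* if a member of $F^*$ takes one to the other. The equivalence classes of single elements are *blocks*. Each block is countable and meets $M$ and $N$ in sets of the same size.

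For $M'\in\{M,N\}$, let $R_{M'}$ be the poset of finite block-preserving injections from $M$ to $M'$. It is a finite support product of countable posets, so it is ccc. It adds a bijection $f:M\to M'$. Let $K=K(f)$ be the function sending each tuple $\bar x$ from $M$ to the equivalence class of $f(\bar x)$. This function determines the structure obtained by pulling $M'$ back along $f$, which we also call $K$.

By the intermediate model theorem, $V\subseteq V[K]$ and $V[K]\subseteq V[f]$ are ccc extensions. So in $V[K]$ the structure $K$ is potentially isomorphic to $M'$.

**1.4 Lemma.** *Let $M',M''\in\{M,N\}$ and $p\in R_{M'}$. Suppose $u\in F^*$ maps the range of $p$ into $M''$. Then $p$ and $u\circ p\in R_{M''}$ force the same statements of the form "$V[K]\models\phi(K,z)$" with $z\in V$.*

*Proof.* Suppose $u\circ p$ forces such a statement and some $q\supseteq p$ forces its negation. Add a bijection $\gamma:M'\to M''$ by forcing with the members of $F^*$ from $M'$ to $M''$ that extend $u$. Let $f\supseteq q$ be $R_{M'}$-generic over $V[\gamma]$.

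Composition with $\gamma$ is an isomorphism from $R_{M'}$ to $R_{M''}$, so $\gamma\circ f$ is generic over $V$. It extends $u\circ p$. But $K(\gamma\circ f)=K(f)$, a contradiction. The converse follows by using $u^{-1}$. ∎

**1.5 Theorem.** *If a theory has twins, it has two non-isomorphic models joined by a narrow system. If it has two such models, it has twins in some ccc extension.*

*Proof.* The first assertion is Remark 1.2. For the second, let $M$ and $N$ be the two models and force with $R_M$. By Lemma 1.4 with $p=u=\emptyset$, in $V[K]$ the structure $K$ is potentially isomorphic to both $M$ and $N$. If it is not isomorphic to one of them, we have twins in $V[K]$. Otherwise $M\cong N$ in $V[K]$, so $M$ and $N$ are twins in $V$. ∎

**1.6 Definition.** Let $F$ be a groupoid on $M$, and let $B\subseteq C$ be countable $F$-closed elementary submodels. Write $\mathrm{Ext}(B,C)$ for the group of those $\sigma\in\mathrm{Aut}_F(B)$ that extend to an automorphism of $C$. The extension need not be an $F$-isomorphism.

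A *twist* for $T$ consists of a model $M$ of $T$, a narrow groupoid $F$ on $M$, and a continuous increasing chain $\langle M_\alpha:\alpha<\omega_1\rangle$ of countable $F$-closed elementary submodels with union $M$, such that
$$\mathrm{Ext}(M_\alpha,M_\beta)\ne\mathrm{Aut}_F(M_\alpha)\qquad\text{whenever }\alpha<\beta .$$

**1.7 Remark.** The subgroup $\mathrm{Ext}(B,C)$ is analytic. It is dense, since it contains the restriction of every element of $\mathrm{Aut}_F(C)$. By Pettis's theorem [5, 9.9], a nonmeagre analytic subgroup of a Polish group is open. So $\mathrm{Ext}(B,C)$ is either meagre or the whole group.

Suppose it is the whole group, and let $a\in C$. The $\sigma$ that extend to an automorphism of $C$ fixing $a$ form an analytic subgroup of countable index, which is therefore open. Thus there is a finite $b\subseteq B$ such that every $\sigma\in \mathrm{Aut}_F(B)$ fixing $b$ pointwise has an extension fixing $a$.

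**1.8 Proposition.** *A theory with a twist has twins in some ccc extension.*

*Proof.* Apply Notation 1.3 with $N$ a copy of $M$ and $F_0$ the corresponding copy of $F$. Force with $R_M$. It suffices to show that $K\not\cong M$ in $V[K]$.

Every element of $V[K]$ is definable there from $K$ and an element of $V$. So if the claim fails, some condition $p_0$ forces that a fixed formula, with a fixed parameter from $V$, defines from $K$ an isomorphism $\dot h:K\to M$. By the ccc, choose $\delta<\omega_1$ such that $\operatorname{dom}p_0\subseteq M_\delta$ and the following holds. For each $x\in M_\delta$, the value $\dot h(x)$ is decided by a maximal antichain below $p_0$ whose members have domain in $M_\delta$.

Let $\sigma\in\mathrm{Aut}_F(M_\delta)$ be Cohen generic over $V$, and let $f\supseteq p_0$ be $R_M$-generic over $V[\sigma]$. Let $f'$ agree with $\sigma\circ f$ on $M_\delta$ and with $f$ elsewhere. Then $f'$ is generic too.

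For each finite $p\subseteq f|M_\delta$ we have $\sigma\circ p\subseteq f'$, and Lemma 1.4 applies to $p$ and $\sigma\circ p$. Hence our formula defines isomorphisms $h:K(f)\to M$ and $h':K(f')\to M$ that agree on $M_\delta$. It follows that
$$f'\circ h'^{-1}\circ h\circ f^{-1}$$
is an automorphism of $M$ extending $\sigma$.

Since $\omega_1$ is preserved, this automorphism maps some $M_\beta$ with $\beta>\delta$ onto itself. So $\sigma\in\mathrm{Ext}(M_\delta,M_\beta)$. By Remark 1.7, this analytic set is contained in a meagre Borel set coded in $V$, and the inclusion is absolute. This contradicts the genericity of $\sigma$. ∎

For the converse we need the decomposition theorem. A classifiable theory is *nonmultidimensional* if every nonalgebraic type is nonorthogonal to the empty set. Equivalently, it has depth one in the sense of [4].

**1.9 Notation.** Let $T$ be classifiable and nonmultidimensional, and work in $T^{eq}$. For $B\prec M$, write $B\subseteq_{na}M$ if every formula over $B$ with a solution in $M\setminus B$ has, for each finite $b\subseteq B$, a solution in $B\setminus\mathrm{acl}(b)$. This relation is transitive. If $M\in H\prec H(\theta)$, then $M\cap H\subseteq_{na}M$.

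Fix a countable $B\subseteq_{na}M$. A *component* is a countable model $C$ with $B\subseteq C\subseteq_{na}M$ and of weight one over $B$. We use two facts.

1. Among the countable sets of weight one over $B$, the $B$-independent families are the independent sets of a pregeometry. The exchange axiom holds because the union of $n$ independent such sets has weight $n$.
2. $M$ is prime and minimal over $B$ together with any *basis*, that is, any maximal independent family of components. This is the depth one case of the theorem of Shelah and Buechler [13], as stated in [4, Theorem 2.3].

The *colour* of a component is its isomorphism type over $B$. Given an isomorphism $f_0:B\to B'\subseteq_{na}N$, we compare colours in $M$ and $N$ by means of $f_0$.

**1.10 Lemma.** *The map $f_0$ extends to an isomorphism of $M$ with $N$ provided that:*

1. *every finite family of components of either model has a counterpart in the other, with the same colours and the same independent subfamilies;*
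2. *for each colour, the set of components of that colour has the same dimension in $M$ as in $N$.*

*Proof.* A colour-preserving bijection between two bases is induced by an isomorphism of the models. Indeed, the union of the isomorphisms between corresponding components is elementary, by independence. It extends to an embedding by primeness, and the embedding is onto by minimality.

It follows that two independent sequences $C_0,\dots,C_n$ and $D_0,\dots,D_n$ of components of $M$ with the same colours are conjugate under $\mathrm{Aut}(M/B)$. To see this, assume by induction that $C_i=D_i$ for $i<n$. If $C_0,\dots,C_n,D_n$ is independent, extend it to a basis and exchange $C_n$ with $D_n$. Otherwise extend $C_0,\dots,C_n$ to a basis. Replacing $C_n$ by $D_n$ then gives another basis. The same homogeneity holds in $N$.

Well-order the colours. Let $d_\tau(M)$ be the dimension of the components of colour $\tau$ over the components of earlier colours. There are two cases.

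- Some finite independent family of colour $\tau$ is dependent over the earlier colours. Let $n+1$ be the least size of such a family. By homogeneity, every independent family of colour $\tau$ and size $n+1$ is dependent over the earlier colours. So $d_\tau(M)=n$.
- There is no such family. Then $d_\tau(M)$ is the dimension of the components of colour $\tau$.

By (1), the same case occurs in $N$, with the same $n$. Using (2) in the second case, we get $d_\tau(M)=d_\tau(N)$. For each $\tau$, choose in each model a basis for colour $\tau$ over the earlier colours. The unions are bases of $M$ and $N$ that admit a colour-preserving bijection. ∎

**1.11 Main Lemma.** *A nonmultidimensional classifiable theory without a twist has no twins.*

*Proof.* Suppose the ccc forcing $P$ forces $\dot f:M\cong N$. Let $F_0$ be the system of Remark 1.2, and let $F$ be the groupoid it generates on $M$. Let $H,H'$ range over countable elementary submodels of a large $H(\theta)$ that contain these objects. Put $M_H=M\cap H$ and $N_H=N\cap H$.

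Narrowness has three consequences. The model $M_H$ is $F$-closed. Every member of $F_0$ with domain in $M_H$ extends to an $F_0$-isomorphism $M_H\to N_H$. And if $H\subseteq H'$, every $F_0$-isomorphism $M_{H'}\to N_{H'}$ maps $M_H$ onto $N_H$.

Call $H'\supseteq H$ *good for $H$* if $\mathrm{Ext}(M_H,M_{H'})=\mathrm{Aut}_F(M_H)$. For some $H$ the good $H'$ are cofinal under inclusion. Otherwise we could build a continuous chain $\langle H_\alpha:\alpha<\omega_1\rangle$ such that no $H'\supseteq H_{\alpha+1}$ is good for $H_\alpha$, and the models $M_{H_\alpha}$ would form a twist.

Fix such an $H$. Put $B=M_H$ and $B'=N_H$, and fix an $F_0$-isomorphism $f_0:B\to B'$. An $F_0$-isomorphism carries $F$ to the groupoid generated on $N$, so the situation is symmetric in $M$ and $N$. We verify the hypotheses of Lemma 1.10.

Let $H'$ be good, and let $g:M_{H'}\to N_{H'}$ be an $F_0$-isomorphism. Then $g^{-1}f_0\in\mathrm{Aut}_F(B)$ extends to an automorphism $\hat\sigma$ of $M_{H'}$. So $g\hat\sigma$ is an isomorphism $M_{H'}\to N_{H'}$ extending $f_0$. It takes components to components, by transitivity of $\subseteq_{na}$. Since the good $H'$ are cofinal, this gives (1).

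For (2), let $\{C_i:i\in I\}$ be an independent family of colour $\tau$ in $M$. Choose $a_i\in C_i\setminus B$ and a good $H_i\supseteq C_i$. Let $b_i\subseteq B$ be the finite set that Remark 1.7 gives for $a_i$ in $M_{H_i}$. For finite $b\subseteq B$, put $I_b=\{i:b_i\subseteq b\}$. Then $I$ is a countable directed union of the sets $I_b$. By symmetry, it suffices to show that colour $\tau$ has dimension at least $|I_b|$ in $N$.

Some condition forces $f_0|b\subseteq\dot f$. Let $f$ be the isomorphism given by a generic filter containing that condition, and let $i\in I_b$. The finite map $f|(b\cup\{a_i\})$ lies in $F_0$, so it extends in $V$ to an $F_0$-isomorphism $g:M_{H_i}\to N_{H_i}$. Now $g^{-1}f_0$ fixes $b_i$, so we can choose $\hat\sigma$ above to fix $a_i$. Then $D_i=g\hat\sigma(C_i)$ is a component of $N$ that belongs to $V$, has colour $\tau$, and contains $f(a_i)$.

The elements $f(a_i)$ are independent over $f(B)=B'$. In the pregeometry of 1.9(1), $f(a_i)$ and $D_i$ have the same closure. So the $D_i$ are independent. A basis for colour $\tau$ chosen in $V$ spans them, and $P$ preserves cardinals. Hence that basis has size at least $|I_b|$. ∎

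**1.12 Theorem.** *Let $T$ be classifiable and nonmultidimensional. If $T$ has twins, it has a twist. If it has a twist, it has twins in some ccc extension. The statement "$T$ has a twist" is $\Sigma_1$ in the parameters $\omega_1$ and $T$.*

*Proof.* Only the last sentence remains. As a witness take the twist, an enumeration of each $M_\alpha$, and for each $\alpha<\beta$ an element $\sigma\in\mathrm{Aut}_F(M_\alpha)$ with a rank function on the tree of finite attempts to extend $\sigma$ to an automorphism of $M_\beta$. ∎

For weakly minimal theories the failure to extend is visible in a single strong type.

**1.13 Theorem.** *For a weakly minimal theory $T$ the following are equivalent, and they are absolute between transitive models of ZFC containing $T$.*

1. *$T$ has twins in some forcing extension.*
2. *$T$ has twins in some ccc extension.*
3. *Some model $M$ of $T$ carries a narrow groupoid $F$ with this property: for every countable $B\subseteq M$ there is $a\in M$ such that, for every finite $b\subseteq B$, some $u\in F$ fixes $b$ pointwise and has $\mathrm{stp}(u(a))\ne\mathrm{stp}(a)$.*

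*Proof.* Assume (3). Build a continuous chain of countable $F$-closed elementary submodels such that $M_{\alpha+1}$ contains a witness $a_\alpha$ for $M_\alpha$. The group $\mathrm{Aut}_F(M_\alpha)$ acts continuously on the space of strong types. Each $u$ as in (3), restricted to $b\cup\{a_\alpha\}$, extends to an element of $\mathrm{Aut}_F(M_{\alpha+1})$. So the stabilizer of $\mathrm{stp}(a_\alpha)$ in $\mathrm{Aut}_F(M_\alpha)$ is closed but not open, and the orbit is uncountable. Since each $M_\beta$ realizes only countably many strong types, the chain is a twist. Proposition 1.8 gives (2), and (2) implies (1).

The union of this chain still satisfies (3). So (3) holds exactly when some $(M,F)$ has an $\omega_1$-like ordering in which each bounded initial segment has a witness. This says that a certain sentence of $L_{\omega_1,\omega}$, with the quantifier "there exist uncountably many", has a model. By Keisler's completeness theorem [6], (3) is absolute.

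It remains to show that $T$ has no twins when (3) fails. Use the notation of Lemma 1.11. Choose $H$ so that $B=M_H$ witnesses the failure of (3) for $F$, and likewise for $N_H$. For $a\in M$ let $b_a\subseteq B$ be the corresponding finite set. The proof of Lemma 1.10 applies with the elements of $M\setminus B$ in place of components, coloured by their types over $B$. The reason is that $M$ is the algebraic closure of $B$ and any basis.

Let $\bar a$ be a finite independent tuple from $M\setminus B$. Let $g$ be an $F_0$-isomorphism defined on some $M_{H'}\supseteq B\bar a$ that agrees with $f_0$ on each $b_{a_i}$. Then $\sigma=g^{-1}f_0$ is a limit of restrictions of elements of $\mathrm{Aut}_F(M_{H'})$ that fix each $b_{a_i}$. So $\sigma$ fixes each $\mathrm{stp}(a_i)$, and hence fixes $\mathrm{tp}(\bar a/B)$. Thus $f_0\cup g|\bar a$ is elementary, and it extends to $\mathrm{acl}(B\bar a)$. This gives 1.10(1).

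The same argument shows that $f(a)$ has the colour of $a$ whenever the generic isomorphism $f$ agrees with $f_0$ on $b_a$. The counting argument of Lemma 1.11 now gives 1.10(2). ∎

## 2 Universal examples

To each analytic set of sequences of reals we attach a classifiable theory. We list the invariants of its models, and show that the existence of twins depends on which sets of reals avoid the analytic set. Two choices of the analytic set then give the main theorems.

**2.1 Notation.**

1. Let $Q\subseteq2^\omega$ be the set of eventually zero sequences. Fix an analytic set $\mathcal A\subseteq(2^\omega\setminus Q)^\omega$. A set $X\subseteq 2^\omega$ is *free* if $X^\omega\cap\mathcal A=\emptyset$. Adding $Q$ to a free set leaves it free.
2. Fix a set $U\subseteq\bigcup_{n\geq 1}\omega^n\times(2^n)^n$ such that $\langle t_i\rangle\in\mathcal A$ exactly when
$$\exists z\in\omega^\omega\ \forall n\ge1\quad (z|n,\ t_0|n,\dots,t_{n-1}|n)\in U .$$
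If $\mathcal A$ is $\Sigma^1_1(r)$, we can take $U$ uniformly computable from $r$.
3. A *node over $X$* is a pair $\nu=(s,\bar t)\in\omega^n\times X^n$. The node with $n=0$ is the root $\emptyset$. For $n\geq1$, the predecessor $\nu^-$ is obtained by deleting the last entries of $s$ and $\bar t$. Such a node is *admissible* if $(s,t_0|n,\dots,t_{n-1}|n)\in U$. Thus $X$ fails to be free exactly when there is an infinite branch of admissible nodes over $X$. In particular, freeness is absolute.
4. Let $J$ be the countable set of triples $(m,s,\bar w)$ with $s\in\omega^n$ and $\bar w\in(2^m)^n$ for some $n$. Let $Z=\mathbb F_2^J$, and let $Z_0$ be its subspace of finitely supported vectors. For a node $\nu=(s,\bar t)$, let $c(\nu)\in Z$ be the characteristic function of
$$\{(m,s,t_0|m,\dots,t_{n-1}|m):m<\omega\}.$$
These sets are infinite and almost disjoint. So the vectors $c(\nu)$ are linearly independent modulo $Z_0$.
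5. For $\nu\neq\emptyset$, put $d(\nu)=(c(\nu),c(\nu^-))\in Z^2$ if $\nu$ is admissible, and $d(\nu)=(0,0)$ otherwise.

Turning a tree into an inverse system of groups and torsors is familiar from constructions of structures of high Scott rank, going back to Makkai [9]. Here the maps of the inverse system are not part of the structure. They appear only in the types that a model realizes, which allows the theory to be classifiable.

**2.2 Definition.** The theory $T_U$ has sorts $A$, $W$, $O_w$ for $w\in2^{<\omega}$, and $P_{k,n}$ for $k,n<\omega$. A map into $2^\omega$ or $Z$ is represented by one relation symbol for each coordinate. The axioms are as follows.

1. There is a map $t:A\to2^\omega$ with dense image. We call $t(a)$ the *label* of $a$.
2. $W$ is a vector space over $\mathbb F_2$. There are linear maps $\lambda,\rho:W\to Z$, and the image of $(\lambda,\rho)$ is dense in $Z^2$.
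3. For $n\ge1$ and $s\in\omega^n$ there is a function $e_s:A^n\to W$. The family of all $e_s(\bar a)$, indexed by the pairs $(s,\bar a)$, is linearly independent. Also $(\lambda,\rho)(e_s(\bar a))=d(s,t(\bar a))$.
4. Each $O_w$ has two elements, so $\mathbb F_2$ acts regularly on it. Each $P_{k,n}$ has a map onto $A$, and an action of $W$ that is regular on each fibre $P_{k,n}(a)$.
5. For $a\in A$ and $k,n<\omega$ there are maps
$$\theta_{k,0}:O_{t(a)|k}\times P_{k,0}(a)\to Z,\qquad \theta_{k,n+1}:P_{k,n}(a)\times P_{k,n+1}(a)\to Z .$$
The relations representing them hold of no other pairs. For $\varepsilon\in\mathbb F_2$ and $v,v'\in W$,
$$\theta_{k,0}(o+\varepsilon,p+v)=\theta_{k,0}(o,p)+\varepsilon\,c(\emptyset)+\rho(v),$$
$$\theta_{k,n+1}(p+v,p'+v')=\theta_{k,n+1}(p,p')+\lambda(v)+\rho(v').$$

For fixed $s$, each coordinate of $d(s,\bar t)$ depends on finitely many bits of $\bar t$. So these are first order axioms, computable from $U$. The vocabulary does not depend on $U$.

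**2.3 Notation.** Let $M\models T_U$.

1. $D(M)\subseteq Z^2$ is the image of $(\lambda,\rho)$, and $W^1$ is its kernel. $W^0$ is the span of the vectors $e_s(\bar a)$. Put $\kappa(M)=|W^1/(W^1\cap W^0)|$.
2. $E$ is the subspace of $Z^\omega$ consisting of all sequences
$$(\rho v_0,\ \lambda v_0+\rho v_1,\ \lambda v_1+\rho v_2,\dots)\qquad(v_n\in W).$$
It depends only on $D(M)$. Put $\mathbf 1=(c(\emptyset),0,0,\dots)$.
3. Choose an origin $o_w\in O_w$ for each $w$. Given $a$ and $k$, choose $p_n\in P_{k,n}(a)$ for all $n$. Let $\xi_k(a)\in Z^\omega/E$ be the class of
$$\big(\theta_{k,0}(o_{t(a)|k},p_0),\ \theta_{k,1}(p_0,p_1),\ \theta_{k,2}(p_1,p_2),\dots\big).$$
By axiom 5, as the $p_n$ vary this sequence runs through exactly one coset of $E$. Changing the origin adds $\mathbf 1$.

Given any set $A$ with a dense labelling, the *standard space over $A$* is $W=W^0\oplus Z_0^2$. Here $W^0$ has basis $\{e_s(\bar a)\}$, and $(\lambda,\rho)$ is given by axiom 3 on $W^0$ and is the identity on $Z_0^2$. Any prescribed values $\xi_k(a)$ occur in a model with this $A$ and $W$: take the fibres to be copies of $W$, and define the maps $\theta$ from representatives by axiom 5. In particular $T_U$ is consistent.

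**2.4 Lemma.** *Two models $M,N$ of $T_U$ are isomorphic if and only if $D(M)=D(N)$, $\kappa(M)=\kappa(N)$, and there are a function $g:2^{<\omega}\to\mathbb F_2$ and a label-preserving bijection $h:A^M\to A^N$ such that*
$$\xi_k(ha)=\xi_k(a)+g(t(a)|k)\,\mathbf 1\qquad\text{for all }a\text{ and }k.\tag{1}$$
*The restriction to $A$ of any isomorphism can serve as $h$.*

*Proof.* Given an isomorphism $j$, define $g$ by $j(o_w^M)=o^N_w+g(w)$. Then (1) follows from axiom 5.

Conversely, $h$ induces a linear bijection between the two spaces $W^0$ that preserves $\lambda$ and $\rho$. Let $D^0$ be their common image in $D=D(M)$. Fix a basis of a complement of $D^0$ in $D$, and lift it to each model. In each model also choose a basis of a complement of $W^1\cap W^0$ in $W^1$. These last two bases have the same size, since $\kappa(M)=\kappa(N)$. Together with the $e_s(\bar a)$, the chosen vectors form a basis of $W$. Matching them gives a linear bijection $j:W^M\to W^N$ that preserves $\lambda$ and $\rho$ and sends $e_s(\bar a)$ to $e_s(h\bar a)$.

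Send $o_w^M$ to $o_w^N+g(w)$. By (1), for each $a$ and $k$ we can choose $p_n\in P^M_{k,n}(a)$ and $p_n'\in P^N_{k,n}(ha)$ that give the same sequence of $\theta$-values, computed from $o^M_{t(a)|k}$ and from its image. Send $p_n+v$ to $p'_n+j(v)$. By axiom 5, the resulting bijection preserves all the maps $\theta$. ∎

**2.5 Lemma.** *$T_U$ is complete, decidable relative to $U$, classifiable and nonmultidimensional.*

*Proof.* Let $M$ be an $\aleph_1$-saturated model. Every $t\in2^\omega$ labels infinitely many elements. Also $D(M)=Z^2$, so $E=Z^\omega$ and every $\xi_k(a)$ is zero.

We check that $\kappa(M)$ is infinite. Let $W'$ be a finite subspace of $W$. Then $W^0+W'$ is an increasing union of countably many definable sets, each meeting $W^0$ in vectors of bounded support with respect to the basis $\{e_s(\bar a)\}$. The vanishing of finitely many coordinates of $(\lambda,\rho)$ defines a subspace of finite codimension. That subspace contains vectors of $W^0$ with arbitrarily large support. By saturation, $W^1\not\subseteq W^0+W'$, as required.

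Now take two $\aleph_1$-saturated models and make both countable by forcing. In the extension, Lemma 2.4 applies with $g=0$. So the two models are elementarily equivalent. Hence $T_U$ is complete, and therefore decidable relative to $U$.

By Lemma 2.4, a model is determined by $D(M)$, by $\kappa(M)$, and by the number of elements $a$ with each possible value of $(t(a),\langle\xi_k(a)\rangle_k)$. There are $\mathfrak c=2^{\aleph_0}$ such values. For $\alpha=2^{\mathfrak c}$ this gives
$$I(T_U,\aleph_\alpha)\le|\alpha|^{\mathfrak c}=|\alpha|<2^{|\alpha|}.$$
A theory that is unclassifiable, or classifiable and not of depth one, has at least $2^{|\alpha|}$ models of size $\aleph_\alpha$. These lower bounds are due to Shelah and are collected in [4, §2]. ∎

**2.6 Proposition.** *Suppose $X\supseteq Q$ is free, and some $Y\subseteq X$ is not a relatively $G_\delta$ subset of $X$. Then $T_U$ has non-isomorphic models of size $|X|$ that a $\sigma$-centred forcing makes isomorphic.*

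*Proof.* For $\chi:X\to2$ define a model $M_\chi$ as follows. Its sort $A$ consists of the pairs $(t,y)\in X\times2^\omega$ such that $y(k)=\chi(t)$ for all but finitely many $k$. The label of $(t,y)$ is $t$. Use the standard space over $A$, and put $\xi_k(t,y)=y(k)\mathbf 1$.

The set $D(M_\chi)$ does not depend on $\chi$. Let $C$ be the span of the vectors $c(\nu)$. Since $C\cap Z_0=0$, we have $W^1\subseteq W^0$. So $\kappa(M_\chi)=1$.

**Claim.** $\mathbf 1\notin E$.

Suppose $\rho v_0=c(\emptyset)$ and $\rho v_{n+1}=\lambda v_n$ for all $n$. Projecting $C\oplus Z_0$ onto $C$, we may assume that $v_n\in W^0$. So there are finite sets $N_n$ of admissible nodes over $X$ with
$$\sum_{\nu\in N_0}c(\nu^-)=c(\emptyset),\qquad \sum_{\nu\in N_{n+1}}c(\nu^-)=\sum_{\nu\in N_n}c(\nu).$$
By linear independence, the root is the predecessor of a member of $N_0$. Likewise each member of $N_n$ is the predecessor of a member of $N_{n+1}$. This yields an infinite branch, contradicting freeness. The claim is proved.

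Let $\chi$ be the characteristic function of $Y$, and let $M_0$ correspond to the zero function. Consider the following condition on $g:2^{<\omega}\to2$:
$$\text{for every }t\in X,\quad g(t|k)=\chi(t)\text{ for all but finitely many }k.\tag{2}$$
If $M_0\cong M_\chi$, then Lemma 2.4 and the claim give a $g$ satisfying (2). But then
$$Y=\{t\in X:g(t|k)=1\text{ for infinitely many }k\}$$
is relatively $G_\delta$. So $M_0\not\cong M_\chi$.

On the other hand, suppose an extension contains a $g$ satisfying (2). There the map $h(t,y)=(t,y+\langle g(t|k)\rangle_k)$ satisfies (1), so $M_0\cong M_\chi$.

We add such a $g$ by a form of almost disjoint coding [10]. A condition is a pair $(q,X_0)$, where $q:2^{<m}\to2$ for some $m$, and $X_0\subseteq X$ is a finite set whose members have distinct restrictions to $m$. A condition $(q',X_0')$ of height $m'$ extends it if $q'\supseteq q$, $X_0'\supseteq X_0$, and $q'(t|k)=\chi(t)$ whenever $t\in X_0$ and $m\le k<m'$.

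We can always increase $m$, and then add any given $t$ to $X_0$. So the generic function satisfies (2). Finitely many conditions with the same $q$ and the same map $t|m\mapsto\chi(t)$ $(t\in X_0)$ have a common extension. So the forcing is $\sigma$-centred. ∎

Let $\mathcal L$ be $L_{\infty,\omega}$ with, for each cardinal $\mu$, a quantifier saying that a formula defines an equivalence relation on its field with at least $\mu$ classes. An extension of the universe that preserves cardinals does not change the truth value of any sentence of $\mathcal L$ in any structure.

**2.7 Proposition.** *Suppose every free set is countable. Then any two $\mathcal L$-equivalent models of $T_U$ are isomorphic. Consequently, non-isomorphic models of $T_U$ remain non-isomorphic in every extension that preserves cardinals.*

*Proof.* Let $M$ and $N$ be $\mathcal L$-equivalent. They have the same set $X$ of labels and the same $D$. They have the same $\kappa$, since $W^0$ and $W^1$ are definable in $L_{\infty,\omega}$.

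For $t\in X$ and $\bar\xi\in(Z^\omega/E)^\omega$, let $m_M(t,\bar\xi)$ be the number of $a\in A^M$ with label $t$ and invariants $\bar\xi$. Define $m_N$ similarly. Let $\Gamma_t$ be the set of $y\in2^\omega$ such that
$$m_N\big(t,\langle\xi_k+y(k)\mathbf 1\rangle_k\big)=m_M(t,\bar\xi)\qquad\text{for all }\bar\xi .$$
All these objects are computed in $V$. For $g:2^{<\omega}\to 2$ write $g_t=\langle g(t|k)\rangle_k$. By Lemma 2.4, it suffices to find in $V$ a function $g$ with $g_t\in\Gamma_t$ for every $t\in X$.

The finite maps preserving all $\mathcal L$-formulas form a back-and-forth system from $M$ to $N$. So some forcing extension $V[G]$ contains an isomorphism $j:M\to N$ that preserves every $\mathcal L$-formula of $V$, as interpreted in $V$. Let $g^*\in V[G]$ be the function that Lemma 2.4 associates with $j$. We make two observations.

First, a given sequence belongs to $E$ exactly when a certain tree on $D$ has an infinite branch. So equations between the invariants $\xi_k(a)$ and $\mathbf 1$ have the same truth value in $V$ and in $V[G]$.

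Second, let $a\sim a'$ mean that $a$ and $a'$ have the same label and the same invariants. For elements with the same label, $\xi_k(a)=\xi_k(a')$ says that a definable tree has an infinite branch. This is the tree of sequences $(o,p_0,p_0',\dots,p_n,p_n')$, with $p_i\in P_{k,i}(a)$ and $p_i'\in P_{k,i}(a')$, that give equal $\theta$-values. Having a branch amounts to having rank at least $(|M|+|N|)^+$. So one formula of $L_{\infty,\omega}$ defines $\sim$ in both models. Hence $j$ maps each $\sim$-class onto a class that has the same cardinality in $V$.

- **Case 1:** $\mathbf 1\in E$. Then $j$ preserves all the invariants $\xi_k$. By the two observations, $g=0$ works.

- **Case 2:** $\mathbf 1\notin E$. Then $X$ is free. Indeed, suppose $z$ and $\langle t_i\rangle$ give a branch of admissible nodes over $X$. Choose $a_i$ with label $t_i$. The vectors $v_n=e_{z|(n+1)}(a_0,\dots,a_n)$ show that $\mathbf 1\in E$.

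  By hypothesis, then, $X=\{t_i:i<\omega\}$ is countable. For $t\in X$, pick $a$ with label $t$. Since $\mathbf 1\notin E$, equation (1) determines $g^*_t$ from the pair $(a,j(a))$. So $g^*_t\in V$. By the second observation, $g^*_t\in\Gamma_t$.

  Consider in $V$ the tree of finite sequences $(y_0,\dots,y_n)$ such that $y_i\in\Gamma_{t_i}$, and $y_i(k)=y_{i'}(k)$ whenever $t_i|k=t_{i'}|k$. It has the branch $\langle g^*_{t_i}\rangle_i$ in $V[G]$. So it has a branch in $V$, and that branch defines the required $g$. ∎

Recall that $\mathfrak b$ is the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination.

**2.8 Theorem.** *For every $\Sigma^1_3$ formula $\varphi(r)$ there is a computable map $r\mapsto T_r$, from $2^\omega$ to complete, classifiable, nonmultidimensional theories, for which ZFC proves the following.*

1. *If $\varphi(r)$ holds, then $T_r$ has twins of size $\mathfrak b$, made isomorphic by a $\sigma$-centred forcing.*
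2. *If $\varphi(r)$ fails, then every model of $T_r$ is determined up to isomorphism by its $\mathcal L$-theory. In particular $T_r$ has no twins.*

*Proof.* Write $\varphi(r)$ in the form
$$\exists x\in2^\omega\ \forall y\in2^\omega\quad S(r,x,y)\text{ has an infinite branch},$$
where $S(r,x,y)\subseteq\omega^{<\omega}$ is a tree computed from $r,x,y$. Enumerate $\omega^{<\omega}$ as $s_0,s_1,\dots$.

For $t\notin Q$, let $f_t\in\omega^\omega$ list the lengths of the blocks of zeros that precede the successive ones of $t$. The map $t\mapsto f_t$ is a homeomorphism of $2^\omega\setminus Q$ onto $\omega^\omega$. Put $x_t=f_t \bmod 2$. Write $t\prec t'$ if $f_t(n)<f_{t'}(n)$ for all but finitely many $n$.

Let $\mathcal A$ consist of the sequences $\langle t_i\rangle$ from $2^\omega\setminus Q$ that satisfy at least one of these conditions:

- (a) $x_{t_0}\ne x_{t_1}$;
- (b) $t_0$ and $t_1$ are distinct and $\prec$-incomparable;
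- (c) $t_{i+1}\prec t_i$ for every $i$;
- (d) there is $y$ such that $t_j\prec t_i$ whenever $s_i\subsetneq s_j\in S(r,x_{t_0},y)$.

This set is $\Sigma^1_1(r)$, uniformly in $r$. Let $T_r$ be the corresponding theory $T_U$.

Suppose $X$ is an uncountable free set. By (a), all members of $X\setminus Q$ have the same $x_t$, say $x$. By (b) and (c), $\prec$ well-orders $X\setminus Q$, in type at least $\omega_1$. If some $S(r,x,y)$ were well-founded, its rank function would give a sequence from $X\setminus Q$ satisfying (d). So $x$ witnesses $\varphi(r)$. Thus if $\varphi(r)$ fails, every free set is countable, and Proposition 2.7 gives (2).

Now suppose $x$ witnesses $\varphi(r)$. We use a set of the kind introduced by Rothberger [11]. Take an unbounded sequence $\langle f_\alpha:\alpha<\mathfrak b\rangle$ that is strictly increasing under eventual domination. Define $t_\alpha$ by $f_{t_\alpha}=2f_\alpha+x$, and put $X=Q\cup\{t_\alpha:\alpha<\mathfrak b\}$.

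No sequence from $X\setminus Q$ satisfies (a), (b) or (c). None satisfies (d), since a branch of $S(r,x,y)$ would then give an infinite $\prec$-descending sequence. So $X$ is free.

If $Q$ were relatively $G_\delta$ in $X$, the points $t_\alpha$ would lie in a $\sigma$-compact subset of $2^\omega\setminus Q$. The functions $f_\alpha$ would then be bounded. So Proposition 2.6 applies with $Y=Q$ and gives (1). ∎

**2.9 Corollary.**

1. *The set of countable theories with twins is $\Sigma^1_3$-hard. In particular it is not $\Pi^1_3$.*
2. *There is a decidable classifiable theory that has twins if and only if there is a non-constructible real.*
3. *There is a decidable classifiable theory with the following property. If $0^\#$ exists, it has twins in every set forcing extension. If $0^\#$ does not exist, then in every set forcing extension its models are determined by their $\mathcal L$-theories.*

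*Proof.* Part (1) is immediate. The existence of a non-constructible real and the existence of $0^\#$ are $\Sigma^1_3$ sentences. Set forcing does not change the truth value of the latter. ∎

We next show that the complexity of the criterion in Theorem 1.12 is exactly right.

**2.10 Theorem.** *For every $\Sigma_1$ formula $\psi$ of set theory there is a computable map $r\mapsto T_r$, from subsets of $\omega$ to complete, classifiable, nonmultidimensional theories, for which ZFC proves the following.*

1. *If $\psi(\omega_1,r)$ holds, then $T_r$ has twins after $\aleph_1$ Cohen reals are added. If also $2^{\aleph_0}<2^{\aleph_1}$, it has twins in $V$.*
2. *If $\psi(\omega_1,r)$ fails, then every model of $T_r$ is determined up to isomorphism by its $\mathcal L$-theory.*

*Proof.* Let each $t\notin Q$ code, through $x_t$, a structure $\mathfrak N_t=(\omega,\epsilon,<,\dot\alpha,\dot r)$ with two binary relations and two constants. Call $t$ *correct* if:

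- $<$ is a well-ordering, and $\epsilon$ is well-founded and extensional;
- the transitive collapse sends $\dot r$ to $r$;
- $\mathfrak N_t$ satisfies "$\psi(\dot\alpha,\dot r)$, $\dot\alpha$ is an ordinal, its members are $<$-cofinal, and $\epsilon$ agrees with $<$ on them".

Correctness is $\Pi^1_1(r)$. Two correct codes *cohere* if one of their structures is isomorphic to a proper $<$-initial segment of the other that is an elementary substructure. For correct codes, a failure to cohere is witnessed by the unique comparison map between the two well-orderings. So there is a $\Sigma^1_1(r)$ set $\mathcal A$ such that $X$ is free exactly when the members of $X\setminus Q$ are correct and any two distinct ones cohere. Let $T_r$ be the corresponding theory.

**Claim.** There is an uncountable free set if and only if $\psi(\omega_1,r)$ holds.

An uncountable free set gives an elementary chain whose union is ordered by $<$ in type $\omega_1$. Every countable subset of the union lies in a member of the chain, so $\epsilon$ is well-founded on the union. The members of $\dot\alpha$ are $<$-cofinal and ordered by $<$, so they have order type $\omega_1$. The transitive collapse therefore satisfies $\psi(\omega_1,r)$. Since $\psi$ is $\Sigma_1$, so does $V$.

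Conversely, suppose $\psi(\omega_1,r)$ holds. Then it holds in a transitive set of size $\aleph_1$ containing $\omega_1$ and $r$. Well-order this set in type $\omega_1$, in agreement with $\in$ on the countable ordinals. Uncountably many proper initial segments are elementary substructures. One code for each gives an uncountable free set. The claim is proved.

Part (2) now follows from Proposition 2.7. For (1), take a free $X\supseteq Q$ of size $\aleph_1$. If $2^{\aleph_0}<2^{\aleph_1}$, some subset of $X$ is not relatively $G_\delta$, by counting. In any case, a subset of $X$ added with finite conditions is not relatively $G_\delta$, because each Borel code in the extension depends on only countably many coordinates. Since $X$ remains free, Proposition 2.6 applies in both cases. ∎

**2.11 Corollary.**

1. *For nonmultidimensional classifiable $T$, the question whether $T$ has twins in some ccc extension is computably reducible to the question whether a given $\Sigma_1$ statement about $\omega_1$ and a real holds in some ccc extension. The converse reduction also holds.*
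2. *If $V=L$, the set of countable theories with twins is not projective.*

*Proof.* Part (1) combines Theorems 1.12 and 2.10. For (2), if $V=L$ then a projective statement about $r$ can be evaluated in $L_{\omega_1}$, so it is $\Sigma_1$ in $\omega_1$ and $r$. Since CH holds, Theorem 2.10 makes every projective set a continuous preimage of the set of theories with twins. No projective set has this property, because the projective hierarchy is proper. ∎

**2.12 Remarks.**

1. The use of many sorts is inessential. Replacing them by disjoint unary predicates adds one invariant, the number of elements in no sort. That invariant is expressible in $\mathcal L$, and the proofs are otherwise unchanged.

2. Assume there is a proper class of Woodin cardinals. Lücke, Schindler and Schlicht [8, Lemma 3.3 and its proof] show that each $\Sigma_1$ statement about $\omega_1$ and a real is then equivalent to a $\Sigma^1_3$ statement, by a uniform translation. Under the same hypothesis, $\Sigma^1_3$ statements are absolute for set forcing. So a nonmultidimensional classifiable theory has twins in some forcing extension exactly when it has a twist in $V$. Within this class the property is $\Sigma^1_3$, and by Theorem 2.8 it is $\Sigma^1_3$-complete.

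3. Theorem 1.5, Proposition 1.8 and the lower bounds concern the class of all countable theories. The matching upper bound is proved only in the nonmultidimensional case. We have not determined whether the problem is strictly harder for classifiable theories of greater depth.
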